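\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pmo}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{1^\top}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\title{Bounded uniformity, heavy tails, imaginary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and explicit proof of the theorem of Derksen, Ivanov, Lee, and
Viola (2024) that the classical tail bound for bounded-uniform distributions is
tight. For all $\sqrt{kn}\le t\le n$, we write down a $k$-uniform distribution
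on $\pmo^n$ whose coordinates sum to at least $t$ with probability at least
$\frac13(\frac{kn}{14t^2})^{k/2}$. This improves their bound and removes their
assumption $k\le (n/9)^{1/3}$.

The earlier proof combines linear programming duality with three inequalities
from approximation theory. Ours uses Poisson's integral formula and the
observation that the density of independent biased bits is bounded when the bias
is small and imaginary.

The distribution we construct already has small bias, so the corresponding
theorem for small-bias distributions follows as well.
\end{abstract}

\section{Introduction and our results}

For $x\in\pmo^n$ and $S\subseteq[n]$, write $x^S:=\prod_{j\in S}x_j$, and call
$\wt x:=\sum_{j=1}^n x_j$ the \emph{weight} of $x$. A distribution $D$ on
$\pmo^n$ is \emph{$k$-uniform} if $\E[D^S]=0$ whenever $0<|S|\le k$. It is
\emph{$\delta$-biased} if $|\E[D^S]|\le\delta$ for all nonempty $S$. We denote
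the uniform distribution by $U$, and the \emph{density} of $D$ is the function
$x\mapsto 2^n\Pr[D=x]$. Throughout, $k$ is a positive integer, and $c$ stands
for a positive absolute constant that may change between occurrences.

Such distributions often replace $U$ in arguments that need the weight to be
concentrated. This paper is about how much concentration is lost in the
replacement. We treat bounded uniformity first and small bias second.

\subsection{Bounded uniformity}

The $k$-th moment method gives the following well-known bound.

\begin{fact}[\cite{SSS95,BR94}]\label{fact:upper}
If $k$ is even and $D$ is $k$-uniform, then
$\Pr[|\wt D|\ge t]\le\sqrt2\,(\frac{kn}{et^2})^{k/2}$ for all $t>0$.
\end{fact}

Lower bounds came much later. The endpoint $t=n$ was studied by Benjamini,
Gurel-Gurevich, and Peled \cite{BGP12} and by Peled, Yadin, and Yehudayoff
\cite{PYY11}. Bun and Steinke \cite{BS15} showed that order $\log(1/\delta)$-wise
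uniformity is necessary for a Hoeffding-type bound with failure probability
$\delta$. Derksen, Ivanov, Lee, and Viola then matched Fact~\ref{fact:upper}, up
to a factor $c^k$, at every threshold beyond $\sqrt{kn}$.

\begin{theorem}[\cite{DILV-II}]\label{thm:dilv}
If $k\le(n/9)^{1/3}$ and $\sqrt{kn}\le t\le n$, then some $k$-uniform
distribution $D$ on $\pmo^n$ satisfies
$\Pr[\wt D\ge t]\ge\frac{1}{3k^{3/2}}(\frac{kn}{16t^2})^{k/2}$.
\end{theorem}

(The condition $t\le n$ is implicit in \cite{DILV-II}, as no string has weight
above $n$.)

Their proof, like the one in \cite{BS15}, passes to the dual linear program and
symmetrizes to get a univariate polynomial. The polynomial is bounded at
integers near the origin by an estimate of binomial coefficients and an
inequality of Erd\'elyi \cite{Erd16}. It is then bounded between the integers by
an inequality of Coppersmith--Rivlin type, which is where $k\le(n/9)^{1/3}$ is
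needed. Finally, it is bounded at $t$ by the extremal property of Chebyshev
polynomials. Neither proof exhibits a distribution.

\paragraph{Our results.}
We prove the following strengthening of Theorem~\ref{thm:dilv} without any of
these steps.

\begin{theorem}\label{thm:main}
For every $k$ and $\sqrt{kn}\le t\le n$, there is a $k$-uniform distribution $D$
on $\pmo^n$ with
\[
  \Pr[\wt D\ge t]\ge\frac13\Bigl(\frac{kn}{14t^2}\Bigr)^{k/2}.
\]
\end{theorem}

The distribution is given by one formula, equation~\eqref{eq:density} below. For
$\rho\in[0,1]$, let $N_\rho$ be the \emph{noise distribution} on $\pmo^n$, whose
bits are independent with mean $\rho$. The weight of $N_\rho$ is concentrated
around $\rho n$, so it is enough to find a $k$-uniform distribution that
contains $N_\rho$ as a sizable mixture component.

\begin{lemma}\label{lem:mixture}
For every $k$ and $\rho\in(0,1]$, there is a $k$-uniform distribution $D$ such
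that
\[
  \Pr[D=x]\ge\bigl(e\,(1+2\rho^2n/k)\bigr)^{-k/2}\cdot\Pr[N_\rho=x]
  \qquad\text{for all }x\in\pmo^n.
\]
\end{lemma}

The constant $2e$ in front of $\rho^2n/k$ is optimal
(Remark~\ref{rem:optimal}).

The idea of completing a given distribution to one with prescribed low moments
is not new. The closest work is by O'Donnell and Zhao \cite{OZ18}, who show with
Farkas' lemma and hypercontractivity that any distribution can be mixed with
another to become $k$-uniform. Applied to $N_\rho$ with $\rho^2n\ge k$, their
argument gives a component of mass about $(e^3\rho^2n/k)^{-k/2}$. This has the
right shape, but it is not explicit, and it falls short of
Theorem~\ref{thm:dilv} because $e^3>16$. Diakonikolas, Kane, and Stewart
\cite{DKS18} prove a Gaussian analogue of Lemma~\ref{lem:mixture}, with a
constant depending on $k$, by perturbing the Gaussian density near the origin.

Our tools are classical too. Products $\prod_j(1+ia_jx_j)$ were used by Salem and
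Zygmund \cite{SZ47} to build bounded functions with prescribed Fourier
coefficients, and averaging such Riesz products over a parameter is a standard
device in harmonic analysis. Our change of variable comes from the usual proof of
Bernstein's bound on the growth of a polynomial outside an interval, and our
exponential factor from its version with a Gaussian weight (see \cite{ST97}).
What we add is the combination of these into a $k$-uniform density.

\subsection{Small-bias}

Bun and Steinke \cite{BS15} asked whether small-bias distributions obey strong
tail bounds. Negative answers were given in \cite{DILV-I,DILV-II}. In particular,
\cite{DILV-II} extends Theorem~\ref{thm:dilv}, with $64$ in place of $16$, to
$(ck/n)^{k/2}$-biased distributions supported on $ck^2$ weights. It does so by a
separate transformation that symmetrizes a $k$-uniform distribution, sparsifies
it, and re-randomizes a few bits.

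\paragraph{Our results.}
Our distribution is $2(2k/n)^{k/2}$-biased as it stands
(Claim~\ref{claim:bias}). Sparsifying it in the manner of \cite{DILV-II} gives
the following.

\begin{theorem}\label{thm:small-bias}
The distribution in Theorem~\ref{thm:main} can be taken to be, in addition,
$(ck/n)^{k/2}$-biased and supported on at most $2k+3$ weights.
\end{theorem}

We do not revisit the other results of \cite{DILV-II}, such as those on
thresholds below $\sqrt{kn}$ and on smoothed distributions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The density of $N_\rho$ is $\prod_j(1+\rho x_j)$. We would like to add a multiple
of it to the uniform density $1$, and then subtract a function that has the same
Fourier coefficients up to degree $k$. The result is nonnegative if the
subtracted function is bounded by $1$. For real $\rho$ the product can be very
large, but for imaginary $\rho$ its modulus is just $(1+|\rho|^2)^{n/2}$ at every
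point. So we subtract an average of products with imaginary bias. The averaging
is done by Poisson's formula, whose proof we recall.

\begin{fact}[Poisson's formula]\label{fact:poisson}
For every $r\in(0,1)$, there is a random point $W$ on the complex unit circle
such that $\E[F(W)]=F(r)$ for all entire functions $F$.
\end{fact}

\begin{proof}
Let $W=e^{i\theta}$, where $\theta\in[0,2\pi)$ has the probability density
\[
  \frac1{2\pi}\sum_{m\in\mathbb Z}r^{|m|}e^{im\theta}
  =\frac1{2\pi}\cdot\frac{1-r^2}{|1-re^{i\theta}|^2}>0.
\]
Integrating term by term gives $\E[W^m]=r^m$ for all $m\ge0$. Now sum the Taylor
series of $F$, which converges uniformly on the unit disk.
\end{proof}

We first prove the lemma and then deduce the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:mixture}]
For complex $w\ne0$, define
\[
  z(w):=\sqrt{\frac{k}{2n}}\Bigl(\frac1w-w\Bigr),\qquad
  a(w):=w^ke^{k(w^2-1)/2},\qquad
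  G_w(x):=a(w)\prod_{j=1}^n\bigl(1+z(w)x_j\bigr).
\]
Choose $r\in(0,1)$ with $z(r)=\rho$, so that $G_r$ is $a(r)$ times the density of
$N_\rho$. With $W$ as in Fact~\ref{fact:poisson}, we let $D$ have density
\begin{equation}\label{eq:density}
  f(x):=1+G_r(x)-\re\E\bigl[G_W(x)\bigr].
\end{equation}
There are three things to check.
\begin{enumerate}
\item \emph{We have $f\ge G_r\ge0$.} If $w=e^{i\theta}$, then
$z(w)=-i\sqrt{2k/n}\,\sin\theta$ is imaginary and
$|a(w)|=e^{k(\cos2\theta-1)/2}=e^{-k\sin^2\theta}$. Hence for every $x$,
\begin{equation}\label{eq:bounded}
  |G_w(x)|=e^{-k\sin^2\theta}\Bigl(1+\frac{2k\sin^2\theta}{n}\Bigr)^{n/2}\le1.
\end{equation}

\item \emph{The function $f$ is the density of a $k$-uniform distribution.}
Expanding the product gives $\E[G_w(U)U^S]=a(w)z(w)^{|S|}$, and so
\begin{equation}\label{eq:fourier}
  \E[f(U)U^S]=\E[U^S]+a(r)z(r)^{|S|}-\re\E\bigl[a(W)z(W)^{|S|}\bigr].
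\end{equation}
For $|S|\le k$ the function $a(w)z(w)^{|S|}$ is entire, because the factor $w^k$
removes the pole at $0$. By Fact~\ref{fact:poisson}, the last two terms cancel.
Thus $\E[f(U)]=1$, and $\E[f(U)U^S]=0$ for $0<|S|\le k$.

\item \emph{The mass $a(r)$ of the component $N_\rho$ is as claimed.} Since
$e^{-u}\le1-u+u^2$ for $u\ge0$,
\[
  a(r)^{-2/k}=\frac{e^{1-r^2}}{r^2}
  \le e\Bigl(\frac1{r^2}-1+r^2\Bigr)
  =e\Bigl(1+\Bigl(\frac1r-r\Bigr)^2\Bigr)
  =e\Bigl(1+\frac{2\rho^2n}{k}\Bigr).\qedhere
\]
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:=\min\{1,(t+\sqrt n)/n\}$ and $X:=\wt N_\rho$. We claim that
$\Pr[X\ge t]\ge1/2$. If $\rho=1$, then $X=n\ge t$ always. Otherwise $X$ has mean
$t+\sqrt n$ and variance at most $n$, so by Markov's inequality
\[
  \Pr[X<t]\le\frac{\E[(t+2\sqrt n-X)^2]}{4n}\le\frac{n+n}{4n}=\frac12.
\]
Next, using $(\rho n)^2\le2t^2+2n$ and $t^2\ge kn$,
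\[
  1+\frac{2\rho^2n}{k}\le1+\frac{4t^2}{kn}+\frac4k
  \le\frac{5t^2}{kn}\Bigl(1+\frac{4}{5k}\Bigr)
  \le\frac{5t^2}{kn}\,e^{4/(5k)}.
\]
So the distribution $D$ of Lemma~\ref{lem:mixture} satisfies
\[
  \Pr[\wt D\ge t]\ge\frac{1}{2e^{2/5}}\Bigl(\frac{kn}{5e\,t^2}\Bigr)^{k/2},
\]
and it remains to note that $2e^{2/5}<3$ and $5e<14$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of
Theorem~\ref{thm:dilv}.

\begin{remark}\label{rem:optimal}
Let $k=2m\le n$, and suppose $D$ is $k$-uniform with
$\Pr[D=x]\ge\eps\Pr[N_\rho=x]$ for all $x$. For $p(x):=\sum_{|S|=m}x^S$ we have
\[
  \binom nm=\E[p(D)^2]\ge\eps\,\bigl(\E[p(N_\rho)]\bigr)^2
  =\eps\binom nm^2\rho^k.
\]
Since $\binom nm\ge(n-m)^m/m!$ and $m!\le e\sqrt m\,(m/e)^m$, it follows that
$\eps\le e\sqrt m\,(2e\rho^2(n-m)/k)^{-k/2}$. Letting $k$ and $\rho^2n/k$ grow
shows that the constant $2e$ in Lemma~\ref{lem:mixture} cannot be lowered.
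\end{remark}

\section{Proof of Theorem~\ref{thm:small-bias}}

We keep $D$, $\rho$, and $r$ from Section~\ref{sec:main}. We may assume
$k\le n/2$. Otherwise there are only $n+1\le2k+3$ weights, and every distribution
is $(2k/n)^{k/2}$-biased. From $a(r)\le r^k$ and $r\rho=\sqrt{k/(2n)}\,(1-r^2)$
we get
\begin{equation}\label{eq:small}
  a(r)\le1\qquad\text{and}\qquad a(r)\rho^k\le\Bigl(\frac{k}{2n}\Bigr)^{k/2}.
\end{equation}

\begin{claim}\label{claim:bias}
The distribution $D$ is $2(2k/n)^{k/2}$-biased.
\end{claim}

\begin{proof}
Only sets with $|S|>k$ need attention. Since $\rho\le1$, $|a(W)|\le1$, and
$|z(W)|\le\sqrt{2k/n}\le1$, equations \eqref{eq:fourier} and \eqref{eq:small}
give $|\E[D^S]|\le a(r)\rho^k+(2k/n)^{k/2}\le2(2k/n)^{k/2}$.
\end{proof}

It remains to reduce the number of weights. Following \cite{DILV-II}, we use
Carath\'eodory's theorem and a bound on Krawtchouk polynomials. Let $b_\ell(x)$
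be the average of $x^S$ over all sets $S$ of size $\ell$. It depends only on the
weight of $x$, and $|b_{n-\ell}(x)|=|b_\ell(x)|$.

\begin{lemma}[Corollary 16 in \cite{DILV-I}]\label{lem:kraw}
For $1\le\ell\le n$ and $x\in\pmo^n$, we have
$|b_\ell(x)|\le\bigl(\ell/n+(\wt x/n)^2\bigr)^{\ell/2}$.
\end{lemma}

The next claim controls all the intermediate degrees by a single function.

\begin{claim}\label{claim:middle}
Let $h(x):=\bigl(k/n+(\wt x/n)^2\bigr)^{k/2}$. Then $|b_\ell(x)|\le2^kh(x)$ for
all $x$ and $k\le\ell\le n-k$. Moreover, $\E[h(D)]\le(ck/n)^{k/2}$.
\end{claim}

\begin{proof}
For the first part we may assume $\ell\le n/2$. Put $u:=(\wt x/n)^2$. If
$u\ge1/4$, then $2^kh(x)\ge1$ and we are done. Otherwise let $y:=\ell/k\ge1$ and
$v:=\ell/n+u$, so that $v\le3/4$ and $v\le y(k/n+u)$. By Lemma~\ref{lem:kraw},
\[
  |b_\ell(x)|\le\bigl(v\cdot v^{y-1}\bigr)^{k/2}
  \le\bigl(y\,(3/4)^{y-1}\bigr)^{k/2}h(x)\le2^kh(x),
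\]
where the last step uses $(4/3)^{y-1}\ge1+(y-1)\ln(4/3)\ge y/4$.

For the second part, fix $\sigma\in[0,1]$. Integrating Hoeffding's tail bound
gives the standard estimate $\E[|\wt N_\sigma-\sigma n|^k]\le(ckn)^{k/2}$. As
$h(x)^{1/k}\le\sqrt{k/n}+\sigma+|\wt x-\sigma n|/n$, Minkowski's inequality
yields $\E[h(N_\sigma)]\le(c\sqrt{k/n}+\sigma)^k$. By \eqref{eq:density} and
\eqref{eq:bounded} we have $f\le2+G_r$. Therefore, using \eqref{eq:small},
\[
  \E[h(D)]\le2\E[h(N_0)]+a(r)\E[h(N_\rho)]\le(ck/n)^{k/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small-bias}]
Consider the vector
\[
  V(x):=\bigl(b_1(x),\dots,b_k(x),\ b_{n-k+1}(x),\dots,b_n(x),\
  h(x),\ \mathbf 1[\wt x\ge t]\bigr)\in\R^{2k+2},
\]
which depends only on the weight of $x$. By Carath\'eodory's theorem, $\E[V(D)]$
is a convex combination of at most $2k+3$ values of $V$. So there is a
distribution $D'$, supported on at most $2k+3$ weights and uniform on the strings
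of each weight, with $\E[V(D')]=\E[V(D)]$.

By symmetry, $\E[(D')^S]=\E[b_{|S|}(D')]$ for every $S$. Hence $D'$ is
$k$-uniform and has the same tail probability at $t$ as $D$. Its bias on sets of
size above $n-k$ is at most $2(2k/n)^{k/2}$ by Claim~\ref{claim:bias}. On sets of
size between $k$ and $n-k$, its bias is at most
$2^k\E[h(D')]=2^k\E[h(D)]\le(ck/n)^{k/2}$ by Claim~\ref{claim:middle}.
\end{proof}

\end{document}
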